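\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\gap}{\par\vspace{3mm}}

\begin{document}

\title{\Large\textbf{Strongly mixing subalgebras and maximality in type $\mathrm{II}_1$ factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma_0$ be a malnormal subgroup of a countable group $\Gamma$, so that $N=L(\Gamma_0)$ is strongly mixing in $M=L(\Gamma)$. Under a combinatorial condition called (I), we determine all von Neumann algebras between $N$ and $M$ when $\Gamma_0$ is ICC or abelian, and we construct Kazhdan groups that satisfy it. It follows that the hyperfinite factor $R$ and the factors $L(F_n)$, $2\leq n<\infty$, embed in property (T) factors as subalgebras which are both strongly mixing and maximal. We also obtain a property (T) factor with a strongly mixing MASA that is a maximal Haagerup subalgebra and lies in no proper subfactor. Finally, an explicit solvable group provides a strongly mixing maximal subfactor of $R$ itself.
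\end{abstract}

\section{Introduction}

Let $M$ be a type $\mathrm{II}_1$ factor, let $N$ be a proper unital von Neumann subalgebra, and let $M\ominus N$ be the kernel of the trace-preserving conditional expectation $E_N$. One calls $N$ \emph{maximal} if no von Neumann algebra lies strictly between $N$ and $M$. When $N$ is diffuse, one calls it \emph{strongly mixing} if
$$
\Vert E_N(xu_ny)\Vert_2\to 0\quad\forall x,y\in M\ominus N
$$
for every sequence of unitaries $u_n\in N$ that tends weakly to $0$; see \cite{JS} for MASA's and \cite{CFM} for the general case.
\gap
R. Kadison asked in 1967 whether every self-adjoint element of a $\mathrm{II}_1$ factor lies in a hyperfinite subfactor, and S. Popa gave a negative answer in \cite{PopaInj}. In his report on Kadison's problems, L. Ge \cite{Ge} asked for maximal subfactors of infinite index, and in particular for hyperfinite ones. Several constructions are now available; see \cite{Suz}, \cite{JiSk}, \cite{Jiang} and, for property (T) factors, \cite{CDK}. They rely on a Galois correspondence over a large regular subalgebra contained in $N$, or on a multiply transitive action whose two-point stabilisers are infinite. Either feature prevents $N$ from being strongly mixing. On the other side, the standard mixing inclusions leave a lot of room.
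\gap\noindent
\textbf{Example.} If $N$ and $Q$ are diffuse, then $N$ is strongly mixing in $N\star Q$, and every subalgebra $Q_0$ of $Q$ gives an intermediate algebra $N\star Q_0$.
\gap
This leads to the following form of Ge's problem: \emph{can a strongly mixing subalgebra be maximal?} We have not found the question in print in this form, and we know of no earlier example. We answer it positively.

A MASA $A$ is never maximal. Indeed, every finite or countable partition of unity $p_0,p_1,p_2,\ldots$ by projections of $A$ gives an intermediate algebra
$$
Ap_0\oplus\bigoplus_{j\geq1}p_jMp_j,
$$
which we call a \emph{block algebra}. For a MASA, the question is thus whether these can be the only ones.

\begin{thm}\label{main}
Let $\Gamma_0$ be an infinite, finitely generated, torsion free linear group which is either ICC or abelian. Then $\Gamma_0$ is a proper malnormal subgroup of an ICC group $\Gamma$ with property (T) such that $N=L(\Gamma_0)$ is strongly mixing in $M=L(\Gamma)$ and:
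\begin{enumerate}
\item[(1)] if $\Gamma_0$ is ICC, then $N$ is maximal in $M$;
\item[(2)] if $\Gamma_0$ is abelian, then $N$ is a MASA and every von Neumann algebra between $N$ and $M$ is a block algebra.
\end{enumerate}
\end{thm}

Part (2) shows that a maximal Haagerup subalgebra of a $\mathrm{II}_1$ factor, in the sense of \cite{JiSk}, can be abelian. The ambient factor can also be hyperfinite:

\begin{thm}\label{hyp}
The hyperfinite $\mathrm{II}_1$ factor $R$ contains a subfactor $N$ that is strongly mixing and maximal, and such that $L^2(R)\ominus L^2(N)$ is isomorphic to the coarse bimodule $L^2(N)\otimes L^2(N)$.
\end{thm}

In all our examples, $ux$ and $xu$ carry too little information for the usual averaging arguments, because $L^2(M)\ominus L^2(N)$ is a multiple of the coarse bimodule. We use instead products $u_0x_1u_1\cdots x_ku_k$ with $u_i\in N$ and a fixed $k\geq2$. Suitable relations in $\Gamma$ force such products to converge weakly to a non zero multiple of a single group element. So maximality comes from a failure of higher order mixing. That relations of bounded length cause such a failure goes back to F. Ledrappier \cite{Led}; see also \cite{AET} for group von Neumann algebras.
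\gap
Section 2 introduces the relevant \emph{condition (I)} and derives the description of intermediate algebras from it. Section 3 constructs pairs that satisfy it. We combine small cancellation over an amalgam along a malnormal subgroup, as in S. Shelah's article \cite{She}, with Dehn filling \cite{OsFill}, \cite{GM}; this keeps $k$ fixed through infinitely many steps. Section 4 contains the examples and the proofs of both theorems.

\section{Isolating relations}

Let $\Gamma$ be a countable group with left regular representation $\lambda$. We view $M=L(\Gamma)$ as a subspace of $\ell^2(\Gamma)=L^2(M)$ and write $x(g)$ for the Fourier coefficients of $x\in M$. Throughout this section, $\Gamma_0$ is an infinite proper subgroup which is \emph{malnormal}, that is, $g\Gamma_0g^{-1}\cap\Gamma_0=\{1\}$ whenever $g\notin\Gamma_0$. Equivalently, for such $g$, the map $(a,b)\mapsto agb$ is injective on $\Gamma_0\times\Gamma_0$. We set $N=L(\Gamma_0)$.

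The next facts are known (\cite{PopaOrth}, \cite{JS}, \cite{CFM}), and their proof is short.

\begin{prop}\label{mix}
The group $\Gamma$ is ICC, $N$ is strongly mixing in $M$, and $N'\cap M\subset N$.
\end{prop}
\emph{Proof.} The $\Gamma_0$-conjugates of an element $g\notin\Gamma_0$ are pairwise distinct, which gives $N'\cap M\subset N$. The centraliser of a non trivial element of $\Gamma_0$ is contained in $\Gamma_0$, whose index is infinite. Hence $\Gamma$ is ICC.

If $g,g'\notin\Gamma_0$, there is at most one $h\in\Gamma_0$ with $ghg'\in\Gamma_0$. Thus, for $u\in N$, the number $\Vert E_N(\lambda(g)u\lambda(g'))\Vert_2$ is either $0$ or $|u(h)|$. This gives the mixing property for finitely supported $x,y$, and Kaplansky's density theorem gives it in general.
\hfill$\square$
\gap
From now on we fix $k=100$ and we denote by $Z$ the centre of $\Gamma_0$. For $g\in\Gamma$ and $1\leq i\leq k$, we put $g_i=g$ if $i$ is odd and $g_i=g^{-1}$ if $i$ is even.

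\begin{defn}
The pair $(\Gamma,\Gamma_0)$ satisfies \textbf{condition (I)} if, for all $g,s\in\Gamma\setminus\Gamma_0$ and every finite set $F\subset\Gamma$, there are $h_0,\ldots,h_k\in\Gamma_0$ such that:
\begin{enumerate}
\item[(a)] $h_0g_1h_1\cdots g_kh_k=s$;
\item[(b)] if $y_1,\ldots,y_k\in F\setminus\Gamma_0$ and $h_0y_1h_1\cdots y_kh_k\in F$, then there are $a_0,\ldots,a_k\in Z$ with $y_i=a_{i-1}g_ia_i^{-1}$ for all $i$.
\end{enumerate}
\end{defn}
\textbf{Remark.} The tuples allowed in (b) cannot be avoided: by (a), they give the product $a_0sa_k^{-1}$. By malnormality, the $y_i$ determine the $a_i$.
\gap
For $g\notin\Gamma_0$ and $x\in M$, let $K_g(x)$ be the Hilbert--Schmidt operator on $\ell^2(Z)$ with matrix $(x(agb^{-1}))_{a,b\in Z}$. For $s\notin\Gamma_0$ and a Hilbert--Schmidt operator $K$ on $\ell^2(Z)$, put
$$
\Phi_s(K)=\sum_{a,b\in Z}K(a,b)\,\delta_{asb^{-1}}\in\ell^2(\Gamma).
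$$
By malnormality, $\Phi_s$ is an isometry onto $\ell^2(ZsZ)$, and $\Vert K_g(x)\Vert_{HS}\leq\Vert x\Vert_2$. Moreover $K_{g^{-1}}(x^*)=K_g(x)^*$.

\begin{lem}\label{limit}
Assume condition (I), and let $P$ be a von Neumann algebra with $N\subset P\subset M$. For all $x_1,\ldots,x_k\in P\ominus N$ and all $g,s\notin\Gamma_0$, one has
$$
\Phi_s\big(K_{g_1}(x_1)\cdots K_{g_k}(x_k)\big)\in P.
$$
\end{lem}
\emph{Proof.} Call this vector $\xi$. Let $(F_n)$ be an increasing sequence of finite sets with union $\Gamma$, let $h_{0,n},\ldots,h_{k,n}$ be given by condition (I) for $(g,s,F_n)$, and set
$$
z_n=\lambda(h_{0,n})x_1\lambda(h_{1,n})\cdots x_k\lambda(h_{k,n}).
$$
We claim that $z_n(y)\to\xi(y)$ for every $y\in\Gamma$, for arbitrary $x_i\in M\ominus N$.

Suppose first that the $x_i$ have finite support. As soon as $F_n$ contains $y$ and these supports, (b) and the above remark give
$$
z_n(y)=\sum_{\substack{a_0,\ldots,a_k\in Z\\ a_0sa_k^{-1}=y}}\ \prod_{i=1}^kx_i(a_{i-1}g_ia_i^{-1})=\xi(y).
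$$
In general, apply Kaplansky's theorem and subtract the expectation onto $N$. We get finitely supported $x_i'\in M\ominus N$ with $\Vert x_i'\Vert\leq2\Vert x_i\Vert$ and $\Vert x_i-x_i'\Vert_2\leq\varepsilon$. Replacing the $x_i$ by the $x_i'$ changes $z_n$ and $\xi$ by $O(\varepsilon)$ in $\ell^2(\Gamma)$, uniformly in $n$. The claim follows.

If the $x_i$ belong to $P$, then $(z_n)$ is a bounded sequence in $P$, and any of its $\sigma$-weak cluster points equals $\xi$.
\hfill$\square$

\begin{thm}\label{inter}
Assume that $(\Gamma,\Gamma_0)$ satisfies condition (I), and let $P$ be a von Neumann algebra with $N\subset P\subset M$.
\begin{enumerate}
\item[(1)] If $\Gamma_0$ is ICC, then $P=N$ or $P=M$.
\item[(2)] If $\Gamma_0$ is abelian, then $P$ is a block algebra.
\end{enumerate}
\end{thm}
\emph{Proof.} (1) Here $Z=\{1\}$. If $P\neq N$, choose $x\in P\ominus N$ and $g\notin\Gamma_0$ with $x(g)\neq0$. Lemma \ref{limit}, applied to $x,x^*,\ldots,x,x^*$, shows that $|x(g)|^k\lambda(s)\in P$ for every $s\notin\Gamma_0$. Hence $P=M$.
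\gap
(2) Here $Z=\Gamma_0$. We identify $\ell^2(\Gamma_0)$ with $L^2(Y)$ and $N$ with $L^\infty(Y)$, where $Y$ is the dual group, and Hilbert--Schmidt operators with their kernels in $L^2(Y\times Y)$. One has $\Phi_s(aKb)=a\Phi_s(K)b$ for $a,b\in N$: this is immediate for group elements, and it extends by normality. Let us call a non zero projection $p\in N$ \emph{full} if $pMp\subset P$.
\gap
\emph{Claim. If $q\in N$ is a projection and $0\neq x=qx\in P\ominus N$, then $q$ dominates a full projection.}
\gap
Let $\mathcal B$ be the space of Hilbert--Schmidt operators $K$ such that $\Phi_s(K)\in P$ for every $s\notin\Gamma_0$. It is an $N$-bimodule. If $K\in\mathcal B$, then Lemma \ref{limit} with $x_i=\Phi_{g_i}(K)$ gives $K^k\in\mathcal B$.

Choose $g$ with $K_g(x)\neq0$. Again by the lemma, the non zero positive operator
$$
T=\big(K_g(x)K_g(x)^*\big)^{k/2}
$$
belongs to $\mathcal B$, and $T=qT$. The operators $(T/\Vert T\Vert)^{k^j}\in\mathcal B$ converge in Hilbert--Schmidt norm to the finite rank spectral projection $Q$ of $T$ for the eigenvalue $\Vert T\Vert$. Thus $Q$ lies in the closure $\overline{\mathcal B}$.

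The kernel of $Q$ has the form $\langle e(\xi),e(\eta)\rangle$ for some non zero measurable map $e:Y\to\mathbb C^d$ which vanishes off the support of $q$. Choose $0\neq v\in\mathbb C^d$ such that
$$
J=\{\xi\in Y\ ;\ \Vert e(\xi)-v\Vert<\Vert v\Vert/4\}
$$
has positive measure. The kernel of $Q$ does not vanish on $J\times J$. The closed subspace $\overline{\mathcal B}$ of $L^2(Y\times Y)$ is invariant under multiplication by bounded functions of either variable, hence under $L^\infty(Y\times Y)$. So it contains $L^2(J\times J)$. With $p=1_J\leq q$, we get
$$
p\,\ell^2(\Gamma_0s\Gamma_0)\,p\subset L^2(P)\quad\forall s\notin\Gamma_0.
$$
Therefore $pMp\subset M\cap L^2(P)=P$, and the claim is proved.
\gap
Let now $p,p'$ be full, and suppose that $0\neq y\in pPp'$. Since $M$ is a factor, the span of $(pMp)y(p'Mp')=pMyMp'$ is $\sigma$-weakly dense in $pMp'$. Hence $pMp'\subset P$, and $p\vee p'$ is full. Increasing suprema of full projections are full, so every full projection is dominated by a maximal one. Distinct maximal full projections $p_i,p_j$ satisfy $p_iPp_j=0$; in particular they are orthogonal. List them as $p_1,p_2,\ldots$ and put $p_0=1-\sum_{j\geq1}p_j$. By the claim, $p_0(x-E_N(x))=0$ for all $x\in P$, so that $p_0P=Np_0$. We conclude that $P=Np_0\oplus\bigoplus_{j\geq1}p_jMp_j$.
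\hfill$\square$

\section{Construction of isolating relations}

We use relative hyperbolicity in the sense of \cite{OsRel}: a group $G$ is hyperbolic relative to a subgroup $H$ if it has a finite relative presentation $\langle X,H\,|\,\mathcal R\rangle$ with linear relative Dehn function. Here words are written in the alphabet $X^{\pm1}\cup H$, and area counts only applications of relators from $\mathcal R$. The aim of this section is the following result.

\begin{prop}\label{construct}
Let $\Gamma_0$ be as in Theorem \ref{main}. Let $G$ be hyperbolic relative to $\Gamma_0$, and assume that $G$ contains an element of order $2$. Then $G$ has a quotient $\Gamma$ in which $\Gamma_0$ embeds as a proper malnormal subgroup, and such that $(\Gamma,\Gamma_0)$ satisfies condition (I).
\end{prop}

We rely on three known results. In the third one, $|w|$ is the syllable length in an amalgamated product.
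\begin{enumerate}
\item[(F1)] (\cite[Proposition 2.36]{OsRel}) If $G$ is hyperbolic relative to $H$ and $g\notin H$, then $H\cap gHg^{-1}$ is finite.
\item[(F2)] (\cite[Theorem 1.1]{OsFill}) Let $\Delta$ be hyperbolic relative to $\Lambda$ and let $S\subset\Delta$ be finite. There is a finite set $E\subset\Lambda\setminus\{1\}$ with the following property. If $L$ is a normal subgroup of $\Lambda$ disjoint from $E$, then $\Lambda/L$ embeds in $\Delta/\nc L$, the latter group is hyperbolic relative to $\Lambda/L$, and the quotient map is injective on $S$.
\item[(F3)] (\cite[Theorem V.11.2]{LS}) Let $\mathcal S$ be a symmetrised subset of an amalgamated product which satisfies $C'(\mu)$, with $\mu\leq1/6$. Every $w\neq1$ in $\nc{\mathcal S}$ has a reduced factorisation $w=uvu'$, where some cyclically reduced element of $\mathcal S$ has a reduced factorisation $vv'$ with $|v|>(1-3\mu)|vv'|$. In particular, both factors embed in the quotient.
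\end{enumerate}

We first adjoin generic elements to $\Gamma_0$.

\begin{lem}\label{generic}
There is a group $\Lambda=\langle\Gamma_0,t_0,\ldots,t_k\rangle$ containing $\Gamma_0$ such that:
\begin{enumerate}
\item[(1)] the sets $D_i=\Gamma_0t_i\Gamma_0\cup\Gamma_0t_i^{-1}\Gamma_0$ are pairwise disjoint and do not meet $\Gamma_0$;
\item[(2)] if $c,c'\in\Gamma_0$ and $ct_i=t_ic'$, then $c=c'\in Z$;
\item[(3)] for every finite set $E\subset\Lambda\setminus\{1\}$, there is a retraction $\rho:\Lambda\to\Gamma_0$ whose kernel is disjoint from $E$.
\end{enumerate}
\end{lem}
\emph{Proof.} Let $(B_n)$ be an increasing sequence of finite symmetric sets containing $1$, with union $\Gamma_0$. For each $n$, choose $h_{0,n},\ldots,h_{k,n}\in\Gamma_0$ successively so that $h_{i,n}$ lies outside $B_n$ and outside $B_nh_{j,n}^{\pm1}B_n$ for $j<i$. In the ICC case, require also that $h_{i,n}B_nh_{i,n}^{-1}\cap B_n=\{1\}$. The forbidden elements form a finite union of cosets of subgroups of infinite index, so the choice is possible by B. H. Neumann's lemma \cite{Neu}.

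Fix a free ultrafilter $\omega$. Let $t_i$ be the class of $(h_{i,n})_n$ in the ultrapower $\Gamma_0^\omega$, and let $\Lambda$ be generated by the $t_i$ and the constant sequences. Then (1) holds. So does (2): in the ICC case by our choice, and in the abelian case because $\Lambda$ is abelian.

The relations of $\Lambda$ form a system of equations in $k+1$ unknowns with coefficients in $\Gamma_0$. As $\Gamma_0$ is linear, Hilbert's basis theorem shows that this system has the same solutions in $\Gamma_0$ as a finite subsystem. Hence, for $\omega$-almost every $n$, the assignment $t_i\mapsto h_{i,n}$ defines a retraction of $\Lambda$ onto $\Gamma_0$. A given non trivial element of $\Lambda$ survives under $\omega$-almost all of them. This proves (3).
\hfill$\square$
\gap
Let now $G$ be any group which is hyperbolic relative to $\Gamma_0$. By (F1), $\Gamma_0$ is malnormal in $G$, since it is torsion free. Fix $g,s\in G\setminus\Gamma_0$ and set
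$$
\Pi=G\star_{\Gamma_0}\Lambda,\qquad r=t_0g_1t_1\cdots g_kt_ks^{-1},\qquad\Delta=\Pi/\nc r.
$$
The element $r$ is cyclically reduced of length $2k+2=202$.

Let $e$ be the edge of the Bass--Serre tree of $\Pi$ whose stabiliser is $\Gamma_0$, and let $\ell$ be the axis of $r$; it contains $e$. Two distinct edges meeting at a vertex of type $\Lambda$ can be written $ae$ and $a\gamma e$ with $a\in\Pi$ and $\gamma\in\Lambda\setminus\Gamma_0$. We say that this turn has \emph{label} $i$ if $\gamma\in D_i$. Labels are well defined and $\Pi$-invariant. Starting from $e$ in the direction of translation of $r$, the labels along $\ell$ are $0,1,\ldots,k$, repeated periodically.

\begin{lem}\label{sc}
The symmetrised set generated by $r$ satisfies $C'(1/24)$. Thus $G$ and $\Lambda$ embed in $\Delta$, and one has $|v|\geq177$ and $|v'|\leq25$ in (F3).
\end{lem}
\emph{Proof.} We first show that $a\in\langle r\rangle$ whenever $\ell$ and $a\ell$ share five consecutive edges. The common part contains a segment $J$ of four edges whose interior vertices have types $\Lambda,G,\Lambda$. Both $J$ and $a^{-1}J$ lie in $\ell$, and corresponding turns have equal labels. Two consecutive labels determine the position on $\ell$ modulo $r$, as well as the direction. So $r^ja^{-1}$ fixes $J$ pointwise for some $j$. It then fixes two distinct edges at a vertex of type $G$, and it is trivial by malnormality.

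Let $r_1,r_2$ be weakly cyclically reduced conjugates of $r^{\pm1}$ having semi-reduced factorisations with the same initial factor $b=b_1\cdots b_m$, in normal form. The edges $b_1\cdots b_je$, for $1\leq j\leq m-1$, lie on both axes, in the direction of translation. If $m\geq6$, the previous paragraph gives $r_2=r_1^{\pm1}$, and the common direction gives $r_2=r_1$. Hence pieces have length at most $5<202/24$.
\hfill$\square$

\begin{lem}\label{iso}
Let $y_1,\ldots,y_k\in G\setminus\Gamma_0$ and $y\in G$ satisfy $t_0y_1t_1\cdots y_kt_k=y$ in $\Delta$. Then there are $a_0,\ldots,a_k\in Z$ such that $y_i=a_{i-1}g_ia_i^{-1}$ for all $i$.
\end{lem}
\emph{Proof.} The element $w=t_0y_1t_1\cdots y_kt_ky^{-1}$ of $\Pi$ belongs to $\nc r$ and has length $201$ or $202$. Write $w=uvu'$ and take $v'$ as in (F3). The element
$$
(vv')^{-1}\,u^{-1}wu=v'^{-1}u'u
$$
belongs to $\nc r$ and has length less than $177$, so it is trivial. Thus $w=ar^{\pm1}a^{-1}$ for some $a\in\Pi$.

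In particular, $w$ has translation length $202$. So it is cyclically reduced, and its axis $a\ell$ contains $e$. Starting from $e$ in the direction of $w$, the labels along this axis are $0,1,\ldots,k$, exactly as for $r$. Therefore the sign is $+$ and, after multiplying $a$ on the right by a power of $r$, we have $ae=e$, that is, $a\in\Gamma_0$.

Comparing the normal forms of $w$ and of $ara^{-1}$, we find $a_i,a_i'\in\Gamma_0$ such that
$$
t_i=a_it_i(a_i')^{-1}\quad(0\leq i\leq k),\qquad y_i=a_{i-1}'g_ia_i^{-1}\quad(1\leq i\leq k).
$$
By Lemma \ref{generic}(2), $a_i=a_i'\in Z$.
\hfill$\square$

\begin{lem}\label{rh}
The group $\Delta$ is hyperbolic relative to $\Lambda$.
\end{lem}
\emph{Proof.} Write $\Vert W\Vert$ for the number of letters of a word $W$. Let $\langle X,\Gamma_0\,|\,\mathcal R\rangle$ be a finite relative presentation of $G$ in which every trivial word $W$ has area at most $C\Vert W\Vert$. Spell $r$, syllable by syllable, as a word $R$. Then $\Pi=\langle X,\Lambda\,|\,\mathcal R\rangle$ and $\Delta=\langle X,\Lambda\,|\,\mathcal R,R\rangle$.

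A word in $X^{\pm1}\cup\Lambda$ consists of letters from $\Lambda\setminus\Gamma_0$ and of maximal subwords in $X^{\pm1}\cup\Gamma_0$, which we call blocks. Suppose that it has at least one letter of the first kind. If a non empty block $V$ represents an element of $\Gamma_0$, we replace it by that element, at a cost of at most $C(\Vert V\Vert+1)\leq2C\Vert V\Vert$, and we absorb the result in an adjacent letter. Adjacent letters from $\Lambda\setminus\Gamma_0$ are multiplied at no cost. Each operation shortens the word and costs at most $2C$ times the decrease in length. We end with a single block or with the spelling of a normal form. In particular, a word $W$ which is trivial in $\Pi$ has area at most $2C\Vert W\Vert$.

Put $m=\Vert R\Vert+2$ and $C'=4Cm+1$. We show by induction on $|w|$ that a word $W$ representing $w\in\nc r$ has area at most
$$
2C\Vert W\Vert+C'|w|
$$
in $\Delta$. Since $|w|\leq\Vert W\Vert$, this proves the lemma. By the previous paragraph, we may assume that $w\neq1$ and that $W$ spells a normal form. By (F3), $W$ has a subword $V$, made of at least $177$ syllables, which is equal in $\Pi$ to $cV_0c'$. Here $c,c'\in\Gamma_0$, and $V_0V_0'$ is a cyclic permutation of $R^{\pm1}$ in which $V_0'$ has at most $25$ syllables. Replacing $V$ by $c(V_0')^{-1}c'$ costs at most $2C(\Vert V\Vert+m)+1$. The new word has at most $\Vert W\Vert-\Vert V\Vert+m$ letters, and it represents an element of $\nc r$ of smaller syllable length. So the area of $W$ is at most
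$$
2C(\Vert V\Vert+m)+1+2C(\Vert W\Vert-\Vert V\Vert+m)+C'(|w|-1),
$$
which is the required bound.
\hfill$\square$
\gap\noindent
\emph{Proof of Proposition \ref{construct}.} Enumerate the triples $(g,s,F)$, where $g,s\in G$ and $F\subset G$ is finite. We construct epimorphisms $G=G_1\to G_2\to\cdots$ which are injective on $\Gamma_0$, with each $G_n$ hyperbolic relative to $\Gamma_0$. We also construct finite sets $S_n\subset G_n$ such that $S_n$ is mapped injectively into $S_{n+1}$. Let $S_1$ consist of $1$ and an element of order $2$.

Assume that $G_n$ and $S_n$ are given, and denote again by $(g,s,F)$ the image of the $n$-th triple in $G_n$. If $g$ or $s$ lies in $\Gamma_0$, we change nothing. Otherwise, we form the group $\Delta$ from $G_n$, $g$ and $s$, and we consider its finite subset
$$
S=S_n\cup F\cup\{t_0y_1t_1\cdots y_kt_k\ ;\ y_1,\ldots,y_k\in F\}.
$$
By Lemma \ref{rh} and Lemma \ref{generic}(3), there is a retraction $\rho:\Lambda\to\Gamma_0$ such that (F2) applies to $S$ and $L=\ker\rho$. Put $G_{n+1}=\Delta/\nc L$, and let $S_{n+1}$ be the image of $S$. In $G_{n+1}$, the element $t_i$ equals $h_i=\rho(t_i)\in\Gamma_0$. Hence $G_n\to G_{n+1}$ is onto, and the other requirements follow from (F2).

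Let $\Gamma$ be the direct limit. It contains $\Gamma_0$, and $\Gamma\neq\Gamma_0$ because $\Gamma$ has an element of order $2$. An equality $\gamma h\gamma^{-1}=h'$ with $h,h'\in\Gamma_0\setminus\{1\}$ holds already in some $G_n$, where it forces $\gamma\in\Gamma_0$. So $\Gamma_0$ is malnormal in $\Gamma$.

Finally, let $g,s\in\Gamma\setminus\Gamma_0$ and let $F\subset\Gamma$ be finite. Lift them to $G$ and consider the step $n$ at which the lifted triple was treated. Elements outside $\Gamma_0$ in $\Gamma$ have their lifts outside $\Gamma_0$ in $G_n$. So this step produced elements $h_0,\ldots,h_k$, and the relation $r=1$ gives (a). The set $S$ injects in $\Gamma$. Hence an equality $h_0y_1h_1\cdots y_kh_k=y$, with $y_i\in F\setminus\Gamma_0$ and $y\in F$, comes from the equality $t_0y_1t_1\cdots y_kt_k=y$ in $\Delta$. Lemma \ref{iso} gives (b).
\hfill$\square$

\section{Examples}

\subsection{Some Kazhdan groups}

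We need one more result of D. Osin \cite[Theorem 2.4]{OsSC}. Let $G'$ be hyperbolic relative to a family of subgroups. A subgroup $T$ is \emph{suitable} if it contains two non commensurable hyperbolic elements of infinite order whose maximal elementary subgroups intersect trivially. Given such a $T$ and finitely many elements of $G'$, there is a quotient of $G'$ in which these elements belong to the image of $T$, in which the peripheral subgroups embed, and which is hyperbolic relative to their images.
\gap\noindent
\emph{Proof of Theorem \ref{main}.} Let $T$ be a torsion free cocompact lattice in $Sp(2,1)$. It is a non elementary hyperbolic group with property (T). The group $G'=\Gamma_0\star(\mathbb Z/2)\star T$ is hyperbolic relative to its first two factors, and $T$ is suitable in it. We apply the above result to a finite generating set of $G'$. We get a quotient $G$ of $T$ which contains $\Gamma_0$ and $\mathbb Z/2$ and is hyperbolic relative to them. A finite peripheral subgroup may be omitted, so $G$ is hyperbolic relative to $\Gamma_0$.

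The group $\Gamma$ given by Proposition \ref{construct} is a quotient of $T$, so it has property (T). The remaining assertions follow from Proposition \ref{mix} and Theorem \ref{inter}.
\hfill$\square$

\begin{cor}
Each of the factors $R$ and $L(F_n)$, $2\leq n<\infty$, is a strongly mixing maximal subalgebra of some $\mathrm{II}_1$ factor with property (T).
\end{cor}
\emph{Proof.} Take $\Gamma_0=F_n$, or $\Gamma_0=\mathbb Z\wr\mathbb Z\subset GL(2,\mathbb Q(z))$. The latter is torsion free, ICC and amenable, so its factor is $R$ by \cite{Con}. The factor $L(\Gamma)$ has property (T) by \cite{CJ}.
\hfill$\square$

\begin{cor}
There is a $\mathrm{II}_1$ factor $M$ with property (T) and a strongly mixing MASA $A\subset M$ such that no proper subfactor contains $A$, and such that $A$ is maximal among the von Neumann subalgebras with the Haagerup property.
\end{cor}
\emph{Proof.} Take $\Gamma_0=\mathbb Z$. The only block algebra which is a factor is $M$. A block algebra different from $A$ has a direct summand $pMp$ with $p\neq0$. This is a $\mathrm{II}_1$ factor with property (T), so it does not have the Haagerup property \cite{CJ}.
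\hfill$\square$

\subsection{A solvable group}

The group used for Theorem \ref{hyp} is the affine group of a near-field, obtained by L. Dickson's method of twisting the multiplication of a field.

Let $K=\mathbb F_2(z_j\,;\,j\in\mathbb Z)$ be the field of rational functions, and let $\sigma$ be its automorphism $z_j\mapsto z_{j+1}$. For $d\neq0$, the fixed field of $\sigma^d$ is $\mathbb F_2$. The total degree defines a $\sigma$-invariant homomorphism $\deg:K^\times\to\mathbb Z$. For $a\in K^\times$, set
$$
m_a(c)=a\,\sigma^{\deg a}(c)\quad\forall c\in K.
$$
These additive maps form a group $\Gamma_0$. Since $m_a(1)=a$, it acts simply transitively on $K^\times$. Hence $\Gamma=K\rtimes\Gamma_0$ acts sharply $2$-transitively on $K$. So $\Gamma_0$ is malnormal, and $\Gamma\setminus\Gamma_0=\Gamma_0t\Gamma_0$, where $t$ is the involution $c\mapsto c+1$.

The subgroup $H=\{m_a\,;\,\deg a=0\}$ is abelian and normal in $\Gamma_0$, with quotient $\mathbb Z$. Thus $\Gamma$ is solvable. Moreover,
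$$
m_bm_am_b^{-1}=
\begin{cases}
m_{\sigma^{\deg b}(a)}&\text{if }\deg a=0,\\
m_{ab/\sigma^{\deg a}(b)}&\text{if }\deg b=0.
\end{cases}
$$
The first formula shows that non trivial elements of $H$ have infinitely many conjugates. The second one shows that the $H$-conjugates of an element of $\Gamma_0\setminus H$ are pairwise distinct. So $\Gamma_0$ is ICC.

For $n\geq1$, define
$$
y_n=z_{3n}^{\,n},\qquad h_n=m_{y_n},\qquad a_n=m_{1+y_n}^{-1},\qquad b_n=(a_nh_n)^{-1}.
$$
Then $b_n$ is the multiplication by $1+z_{2n}^{-n}$, so the $b_n$ are distinct elements of $H$. Since $th_nt(c)=h_n(c)+1+y_n$, we have $a_nth_nt=tb_n^{-1}$. Therefore
\begin{equation}\label{rel}
a_n\,t\,h_n\,(tm)\,b_n=t\,b_n^{-1}mb_n\quad\forall m\in\Gamma_0,
\end{equation}
and the right-hand side equals $tm$ when $m\in H$.

\begin{lem}\label{near}
Let $g,g'\in\Gamma\setminus\Gamma_0$ and $g''\in\Gamma$. If $a_ngh_ng'b_n=g''$ for infinitely many $n$, then $g=t$ and $g'=g''\in tH$.
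\end{lem}
\emph{Proof.} Write $g(c)=\alpha\sigma^d(c)+\gamma$ with $d=\deg\alpha$, and put $\gamma'=g'(0)$ and $\gamma''=g''(0)$. The elements $\alpha,\gamma,\gamma'$ are non zero. Evaluating the equality $gh_ng'b_n=a_n^{-1}g''$ at $0$, we get
$$
\gamma+\alpha\,z_{3n+d}^{\,n}\,\sigma^{n+d}(\gamma')=(1+z_{3n}^{\,n})\,\sigma^n(\gamma'').
$$
For large $n$, the variables $z_{3n}$ and $z_{3n+d}$ occur in none of $\gamma$, $\alpha$, $\sigma^{n+d}(\gamma')$, $\sigma^n(\gamma'')$. It follows that $d=0$ and
$$
\gamma=\sigma^n(\gamma'')=\alpha\,\sigma^n(\gamma').
$$
For large $n$, $\gamma$ and $\sigma^n(\gamma'')$ have no variable in common, so $\gamma=\gamma''=1$. In the same way, $\alpha=\gamma'=1$. Thus $g=t$, $g'=tm$ and $g''=tm''$ with $m,m''\in\Gamma_0$. By (\ref{rel}), $m''=b_n^{-1}mb_n$ for infinitely many $n$. This forces $m\in H$, and then $m''=m$.
\hfill$\square$
\gap\noindent
\emph{Proof of Theorem \ref{hyp}.} By Proposition \ref{mix} and \cite{Con}, $M=L(\Gamma)$ is isomorphic to $R$, and $N=L(\Gamma_0)$ is a strongly mixing subfactor. The bimodule $L^2(M)\ominus L^2(N)=\ell^2(\Gamma_0t\Gamma_0)$ is one copy of the coarse bimodule.

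For $x,x'\in M\ominus N$, we have, $\sigma$-weakly,
\begin{equation}\label{lim}
\lambda(a_n)\,x\,\lambda(h_n)\,x'\,\lambda(b_n)\longrightarrow x(t)\sum_{m\in H}x'(tm)\lambda(tm).
\end{equation}
For finitely supported $x,x'$ this follows from (\ref{rel}) and Lemma \ref{near}. The general case follows by the approximation used in Lemma \ref{limit}.

Let $P\neq N$ be an intermediate von Neumann algebra. As $\Gamma\setminus\Gamma_0=\Gamma_0t\Gamma_0$, there is $x\in P\ominus N$ with $x(t)=1$. Taking $x'=x$ in (\ref{lim}), we get an element $y\in P$ supported on $tH$, with $y(t)=1$. Its adjoint is supported on $Ht$, and $Ht\cap tH=\{t\}$ by malnormality. Taking now $x'=y^*$ in (\ref{lim}), we get $\lambda(t)\in P$. Hence $P=M$.
\hfill$\square$

\subsection{Final remarks}

Linearity of $\Gamma_0$ was used only in Lemma \ref{generic}(3). Theorem \ref{main} therefore holds, with the same proof, if it is replaced by the assumption that every system of equations over $\Gamma_0$ in finitely many unknowns is equivalent to a finite subsystem.

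S. Popa proved that every separable $\mathrm{II}_1$ factor contains a coarse, hence strongly mixing, hyperfinite subfactor \cite{PopaCoarse}. Our method builds the ambient factor together with the subalgebra. It does not decide in which given factors, apart from $R$, such a subfactor can be chosen maximal.

\end{document}
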